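\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\clin}{c_{\mathrm{lin}}}
\newcommand{\llin}{\lambda_{\mathrm{lin}}}
\newcommand{\lnlp}{\lambda_{\mathrm{nlp}}}

\title[Spreading of two predators on one prey]{Asymptotic spreading of two predators on one prey: nonlocally pulled fronts without a comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ducrot, Giletti, Guo and Shimojo asked whether the slower of two predators invading a common prey has a definite spreading speed, and what that speed is. We prove that, for all admissible parameters, it spreads at least at an explicit speed, which can be nonlocally pulled. This speed is exact under an explicit condition on the diffusivities, which holds for all kinetic coefficients when the other two species diffuse at most twice as fast as the slower predator. It is also exact, without that condition, when the two predators have equal or nearly equal speeds in isolation. Some restriction is necessary: the formula can fail when the faster predator diffuses very fast. The proof follows the geometric optics approach of Liu, Liu and Lam, with their comparison argument replaced by a Liouville theorem for Lotka--Volterra systems with any number of species and interactions of any sign.
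\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the invasion of a prey population by two competing predators, as described by
\begin{equation}\label{eq:sys}
\begin{cases}
\partial_t u=d_1\partial_{xx}u+r_1u(-1-u-kv+aw),\\
\partial_t v=d_2\partial_{xx}v+r_2v(-1-hu-v+aw),\\
\partial_t w=d_3\partial_{xx}w+r_3w(1-bu-bv-w),
\end{cases}
\qquad t>0,\ x\in\R .
\end{equation}
Here $u,v$ are the predators and $w$ is the prey. Following \cite{DGGS}, we consider parameters with $d_i,r_i>0$ and
\[
a>1,\qquad 0<h,k<1,\qquad 0<b<\frac{1}{2(a-1)},
\]
and we call them \emph{admissible}. The initial data are always uniformly continuous and satisfy
\[
{\rm(H_0)}\quad
\begin{cases}
u_0,v_0\text{ are nontrivial and compactly supported, and } 0\le u_0,v_0\le a-1,\\
\beta\le w_0\le 1,\text{ where }\beta:=1-2b(a-1)>0 .
\end{cases}
\]
Besides the predator-free state $(0,0,1)$, the system has the equilibria $(p,0,q)$, $(0,p,q)$ and $(u^*,v^*,w^*)$, where
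\begin{gather*}
p=\frac{a-1}{1+ab},\qquad q=\frac{1+b}{1+ab},\\
w^*=\frac{1-hk+b(2-h-k)}{1-hk+ab(2-h-k)},\qquad (u^*,v^*)=\frac{aw^*-1}{1-hk}\,(1-k,\,1-h).
\end{gather*}
The growth rate of $v$ is $\sigma_0=r_2(a-1)$ at $(0,0,1)$ and $\sigma_1=r_2(1-h)p\in(0,\sigma_0)$ at $(p,0,q)$. Linearization gives the speeds
\[
c_u=2\sqrt{d_1r_1(a-1)},\qquad c_v=2\sqrt{d_2\sigma_0},\qquad \clin=2\sqrt{d_2\sigma_1}.
\]
We label the predators so that $c_u\ge c_v$. The following is known.

\begin{theorem}[Ducrot, Giletti, Guo and Shimojo \cite{DGGS}]\label{thm:DGGS}
Solutions of \eqref{eq:sys} satisfy $0\le u,v\le a-1$ and $\beta\le w\le1$. For each small $\eta>0$, the following hold as $t\to\infty$.
\begin{itemize}
\item[(i)] $(u,v,w)\to(0,0,1)$ uniformly in $|x|\ge(c_u+\eta)t$, and $v\to0$ uniformly in $|x|\ge(c_v+\eta)t$.
\item[(ii)] $\liminf_{t\to\infty}\inf_{|x|\le(c_u-\eta)t}(u+v)>0$.
\item[(iii)] If $c_u>c_v$, then $\liminf_{t\to\infty}\inf_{|x|\le(c_u-\eta)t}u>0$. Moreover, the solution converges uniformly to $(p,0,q)$ in $(c_v+\eta)t\le|x|\le(c_u-\eta)t$, and to $(u^*,v^*,w^*)$ in $|x|\le(\clin-\eta)t$.
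\end{itemize}
\end{theorem}

Define the minimal and maximal spreading speeds of $v$ by
\begin{equation}\label{eq:speeds}
\underline c=\sup\Big\{c>0:\liminf_{t\to\infty}\inf_{|x|\le ct}v>0\Big\},\qquad
\overline c=\inf\Big\{c>0:\lim_{t\to\infty}\sup_{|x|\ge ct}v=0\Big\}.
\end{equation}
When $c_u>c_v$, Theorem \ref{thm:DGGS} gives $\clin\le\underline c\le\overline c\le c_v$. It is also shown in \cite{DGGS} that $\underline c>\clin$ under two further inequalities on the parameters, one of which is $2ab+h<1$. That paper leaves open whether $\underline c=\overline c$, and what the common value is. When $c_u=c_v$, it shows that an individual predator spreads at this speed only if $d_1=d_2$, $r_1=r_2$ and the initial data are suitably ordered. These are the questions addressed here.

For two competitors entering an empty habitat, the corresponding problem has been solved. Holzer and Scheel \cite{HS14} found, in a partially decoupled system, that the first front can accelerate the second. Girardin and Lam \cite{GL} determined the speeds in the monostable case. Liu, Liu and Lam \cite{LLL} did so for weak competition, using the geometric optics method of Freidlin \cite{F} and Evans and Souganidis \cite{ES}. Their idea is to cut the problem along a ray just behind the first front. Ahead of the ray, the slower species is exponentially small, and its rate function is governed by a Hamilton--Jacobi equation whose Hamiltonian jumps across the first front. Behind the ray, the solution is compared with a traveling wave. See \cite{LLL3} for three competitors and \cite{LWY} for a survey.

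The second half of that argument is not available for \eqref{eq:sys}, which has no comparison principle. With a single predator one can get around this, because the prey stays below its carrying capacity and the predator is then a subsolution of its own linearization; see \cite{DGM}, and \cite{Jin,TLRX} for shifting habitats. With two predators there is no such a priori bound in the wake of the first front. The arrival of $v$ depresses $u$, which relaxes competition and releases the prey, so the growth rate of $v$ need not stay below $\sigma_1$.

We keep the splitting of \cite{LLL} and control the region behind the ray by an entropy estimate with an exponential weight. The exponent of the weight is the slope of the rate function at the second front.

\subsection{Main results}
Set
\begin{equation}\label{eq:c2}
\lambda_2=\min\left\{\sqrt{\frac{\sigma_1}{d_2}},\ \frac{c_u}{2d_2}-\sqrt{\frac{\sigma_0-\sigma_1}{d_2}}\right\},\qquad
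c_2=d_2\lambda_2+\frac{\sigma_1}{\lambda_2}.
\end{equation}
This expression has the same form as the nonlocally pulled speed in \cite{GL,HS14,LLL}. Our condition on the diffusivities is
\[
{\rm(D)}\qquad d_1\lambda_2-c_2\le\sqrt{d_1r_1p\,\big(4-(h+k)^2\big)}\quad\text{and}\quad d_3\lambda_2-c_2\le2\sqrt{d_3r_3q}.
\]

\begin{theorem}\label{thm:main}
Assume $c_u>c_v$, and let $(u,v,w)$ solve \eqref{eq:sys} with initial data satisfying ${\rm(H_0)}$.
\begin{itemize}
\item[(a)] For all admissible parameters, $\underline c\ge c_2$, and for each small $\eta>0$,
\[
\lim_{t\to\infty}\sup_{|x|\le(c_2-\eta)t}\big|(u,v,w)-(u^*,v^*,w^*)\big|=0 .
\]
\item[(b)] If {\rm(D)} holds, then $\underline c=\overline c=c_2$, and for each small $\eta>0$,
\[
\lim_{t\to\infty}\sup_{(c_2+\eta)t\le|x|\le(c_u-\eta)t}\big|(u,v,w)-(p,0,q)\big|=0 .
\]
\item[(c)] For each compact set $\mathcal P$ of admissible parameters there is $\delta>0$ such that the conclusion of {\rm(b)} holds, without {\rm(D)}, for all parameters in $\mathcal P$ with $0<c_u-c_v\le\delta$.
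\end{itemize}
\end{theorem}

In cases (b) and (c), the succession of states on $x>0$ is therefore
\[
(u^*,v^*,w^*)\ \xrightarrow{\ \ c_2\ \ }\ (p,0,q)\ \xrightarrow{\ \ c_u\ \ }\ (0,0,1).
\]
One has $c_2>\clin$ exactly when $c_u<\clin+\sqrt{c_v^2-\clin^2}$. In that case the optimal path to the second front first travels with the first front, where the prey is still undepleted, and then slows down. The second front is then nonlocally pulled in the sense of \cite{GL,LLL}.

\begin{remark}\label{rmk:D}
Condition (D) holds for all admissible $b,h,k$ as soon as
\begin{equation}\label{eq:simple}
\frac{d_1}{d_2}\le2+\frac{3r_1}{r_2}\qquad\text{and}\qquad\frac{d_3}{d_2}\le2+\frac{4r_3}{r_2(a-1)}.
\end{equation}
Indeed, $c_2\ge2d_2\lambda_2$ and $d_2\lambda_2^2\le\sigma_1$, so $(d_i\lambda_2-c_2)_+^2\le(d_i/d_2-2)_+\,d_i\sigma_1$. It remains to use $3(1-h)<4-(h+k)^2$ for $i=1$, and $\sigma_1\le q\sigma_0$ for $i=3$. In particular, no condition on the kinetic coefficients is needed when $d_1,d_3\le2d_2$.
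\end{remark}

When the two speeds coincide, the answer holds for all parameters.

\begin{theorem}\label{thm:equal}
Assume $c_u=c_v$ and ${\rm(H_0)}$. Then both predators spread at speed $c_u$, and for each small $\eta>0$,
\[
\lim_{t\to\infty}\sup_{|x|\le(c_u-\eta)t}\big|(u,v,w)-(u^*,v^*,w^*)\big|=0 .
\]
\end{theorem}

The next result shows that a restriction on $d_1$ cannot be avoided in Theorem \ref{thm:main}(b). For $r_1\ge r_2$, it also shows that the first bound in \eqref{eq:simple} has the right order in $r_1/r_2$.

\begin{theorem}\label{thm:fail}
For each $a>1$ and $h,k\in(0,1)$ there are $b_0,C_0,\delta_0>0$ such that $\underline c\ge(1+\delta_0)c_2$ whenever
\[
0<b<b_0\qquad\text{and}\qquad\frac{d_1}{d_2}\ge C_0\max\Big\{\frac{r_1}{r_2},\frac{r_2}{r_1}\Big\}.
\]
\end{theorem}

For $c_u>c_v$ and parameters outside cases (b) and (c) of Theorem \ref{thm:main}, we do not prove that $\underline c=\overline c$. That part of the question in \cite{DGGS} remains open.

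We deduce Theorems \ref{thm:main} and \ref{thm:equal} from a result on general Lotka--Volterra systems,
\begin{equation}\label{eq:LV}
\partial_ty_i=D_i\partial_{xx}y_i+y_if_i(y),\qquad f_i(y)=g_i-\sum_{j=0}^nA_{ij}y_j,\qquad 0\le i\le n,
\end{equation}
with $D_i>0$ and no sign condition on $g_i$ or $A_{ij}$. We call $v=y_0$ the invader and $y_1,\dots,y_n$ the residents. The hypotheses on the system and on the solution $y$ are as follows, with $\eta>0$ arbitrarily small.
\begin{itemize}
\item[${\rm(H_1)}$] There are $\alpha_i>0$ such that $Q(\zeta)=\sum_{i,j=0}^n\alpha_iA_{ij}\zeta_i\zeta_j$ is positive definite. There is an equilibrium $\bar y$ with $\bar y_0=0$, $\bar y_i>0$ for $i\ge1$, and $\sigma_1:=f_0(\bar y)>0$.
\item[${\rm(H_2)}$] There are $\sigma_0\ge\sigma_1$ and $c_1\ge2\sqrt{D_0\sigma_0}$ such that $f_0(y)\le\sigma_0$ everywhere, and $f_0(y)\to\sigma_0$ uniformly in $|x|\ge(c_1+\eta)t$ as $t\to\infty$.
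\item[${\rm(H_3)}$] $\liminf_{t\to\infty}\inf_{|x|\le(c_1-\eta)t}(y_i+v)>0$ for $1\le i\le n$.
\item[${\rm(H_3')}$] $\liminf_{t\to\infty}\inf_{|x|\le(c_1-\eta)t}y_i>0$ for $1\le i\le n$.
\end{itemize}
Define $\lambda_2$ and $c_2$ by \eqref{eq:c2} with $(D_0,c_1)$ in place of $(d_2,c_u)$, and let
\[
Q_{\lambda,c}(\zeta)=Q(\zeta)-\sum_{i=1}^n\alpha_i\frac{(D_i\lambda-c)_+^2}{4D_i\bar y_i}\,\zeta_i^2 .
\]

\begin{theorem}\label{thm:general}
Let $y$ be a bounded nonnegative solution of \eqref{eq:LV} with continuous initial data, such that $v(0,\cdot)$ is nontrivial and compactly supported. Assume ${\rm(H_1)}$ and ${\rm(H_2)}$.
\begin{itemize}
\item[(a)] If ${\rm(H_3)}$ holds, then $\underline c\ge c_2$.
\item[(b)] Assume ${\rm(H_3')}$ and one of the following:
\begin{itemize}
\item[(i)] $Q_{\lambda_2,c}$ is positive definite for all $c>c_2$;
\item[(ii)] $\limsup_{t\to\infty}\sup_{|x|\le(c_1-\eta)t}f_0(y)\le c_2^2/(4D_0)$ for each small $\eta>0$.
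\end{itemize}
Then $\underline c=\overline c=c_2$, and $y\to\bar y$ uniformly in $(c_2+\eta)t\le|x|\le(c_1-\eta)t$ for each $\eta>0$.
\end{itemize}
\end{theorem}

Since $c_2\ge2D_0\lambda_2$, condition (i) is automatic if $D_i\le2D_0$ for all $i$. The same ratio $2$ appears in the linear determinacy condition of Lewis, Li and Weinberger \cite{LLW} for two competitors, whose proof uses monotonicity.

\subsection{An example}
Take $a=2$, $b=1/4$, $h=k=1/2$, $r_1=36/25$, and all other coefficients equal to $1$. Then $c_u=2.4$, and the results of \cite{DGGS} place the speeds of $v$ between $\clin\approx1.155$ and $c_v=2$. Their criterion for $\underline c>\clin$ does not apply, since $2ab+h>1$. Theorem \ref{thm:main} gives $\underline c=\overline c=c_2\approx1.253$.

\subsection{Outline of main ideas}
\begin{enumerate}
\item Behind the first front, the residents are close to $\bar y$ wherever $v$ is small. Hence the upper half-relaxed limit of $-\ep\log v(t/\ep,x/\ep)$ is a subsolution of a Hamilton--Jacobi equation with growth rate $\sigma_0$ ahead of the first front and $\sigma_1$ behind it. Integrating along the broken line of \cite{LLL} gives $\underline c\ge c_2$.
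\item Fix $c>c_2$. A large deviation estimate bounds $ve^{\lambda_2(x-ct)}$ ahead of a ray $x=\hat ct$ with $\hat c<c_1$. If this quantity were unbounded behind the ray, then centering at its successive maxima would produce an entire solution whose invader is positive and decays like $e^{-\lambda_2(x-ct)}$ for $t\le0$.
\item No such solution exists. Under (i), we add the density of the invader to Volterra's entropy of the residents and integrate against an exponential weight. This yields a functional that is bounded for negative times and decays exponentially, up to an arbitrarily small error, so it vanishes. Under (ii), a scalar maximum principle suffices.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:2} states the Liouville theorem and its first consequences. Section \ref{sec:3} studies the rate function. Theorems \ref{thm:general} and \ref{thm:main} are proved in Section \ref{sec:4}, Theorem \ref{thm:equal} in Section \ref{sec:5}, and Theorem \ref{thm:fail} in Section \ref{sec:6}. The appendices contain the proofs of Lemmas \ref{lem:liouville} and \ref{lem:segment}.

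\section{Preliminaries}\label{sec:2}

Until the end of the proof of Theorem \ref{thm:general}, $y$ is as in that theorem and ${\rm(H_1)}$--${\rm(H_3)}$ hold. Note that ${\rm(H_3')}$ implies ${\rm(H_3)}$. We put $K=\sup v$ and fix $M>0$ with $f_0(y)\ge-M$.

Write $\lambda_2=\min\{\llin,\lnlp\}$, where
\[
\llin=\sqrt{\frac{\sigma_1}{D_0}},\qquad \lnlp=\frac{c_1}{2D_0}-\sqrt{\frac{\sigma_0-\sigma_1}{D_0}},\qquad\text{and let}\quad \mu_1=\frac{c_1^2}{4D_0}-\sigma_0\ge0 .
\]
The function $c_1\lambda-D_0\lambda^2-\sigma_1$ increases on $[0,c_1/(2D_0)]$ and equals $\mu_1$ at $\lnlp$. Therefore
\begin{equation}\label{eq:mu}
\lambda_2(c_1-c_2)=c_1\lambda_2-D_0\lambda_2^2-\sigma_1\le\mu_1,\quad\text{with equality if }\lambda_2=\lnlp .
\end{equation}
The function $D_0\lambda+\sigma_1/\lambda$ decreases on $(0,\llin]$. It equals $2\sqrt{D_0\sigma_0}$ at the point $(\sqrt{\sigma_0}-\sqrt{\sigma_0-\sigma_1})/\sqrt{D_0}$, which lies in $(0,\lambda_2]$ and coincides with $\lambda_2$ when $\mu_1=0$. Hence
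\begin{equation}\label{eq:order}
2D_0\lambda_2\le c_2\le2\sqrt{D_0\sigma_0}\le c_1,\qquad\text{and}\qquad c_2=c_1\iff\mu_1=0 .
\end{equation}
Since $f_0(y)\le\sigma_0$, the scalar maximum principle gives, for each $\nu>0$,
\begin{equation}\label{eq:gauss}
v(t,x)\le C_\nu\,e^{-\nu|x|+(D_0\nu^2+\sigma_0)t}.
\end{equation}
In particular $\overline c\le2\sqrt{D_0\sigma_0}$.

The next lemma takes the place of the comparison with traveling waves in \cite{LLL}.

\begin{lemma}\label{lem:liouville}
Assume ${\rm(H_1)}$. Let $\lambda,c>0$ be such that $c\lambda>D_0\lambda^2+\sigma_1$ and $Q_{\lambda,c}$ is positive definite. Let $Y$ be a bounded nonnegative solution of \eqref{eq:LV} in $(-\infty,0]\times\R$ such that
\[
\inf Y_i>0\quad(1\le i\le n),\qquad Y_0(t,x)\le Ce^{-\lambda(x-ct)}
\]
for some $C>0$. Then $Y\equiv\bar y$.
\end{lemma}

The proof is in Appendix \ref{app:A}. The entropy used there is the classical one \cite{Goh}, and exponentially weighted energies have long been used for fronts of gradient equations \cite{FM}. Statements like the following special cases were obtained in \cite{DGGS,GS} by localizing the entropy.

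\begin{corollary}\label{cor:entire}
Assume ${\rm(H_1)}$, and let $Y$ be a bounded nonnegative solution of \eqref{eq:LV} in $(-\infty,0]\times\R$ with $\inf Y_i>0$ for $1\le i\le n$.
\begin{itemize}
\item[(a)] If $Y_0\equiv0$, then $Y\equiv\bar y$.
\item[(b)] If $\inf Y_0>0$ and \eqref{eq:LV} has a positive equilibrium $y^*$, then $Y\equiv y^*$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), apply Lemma \ref{lem:liouville} with $\lambda=1$ and $c$ large. For (b), regard all $n+1$ species as residents, add an uncoupled logistic invader that vanishes identically, and apply (a).
\end{proof}

If $t_j\to\infty$ and $x_j\in\R$, then by parabolic estimates a subsequence of $y(t_j+\cdot,x_j+\cdot)$ converges locally uniformly to an entire solution. We call it a \emph{limit along} $(t_j,x_j)$.

\begin{lemma}\label{lem:env}
For all small $\eta,\delta>0$ there are $\theta,T>0$ such that
\[
t\ge T,\quad|x|\le(c_1-\eta)t,\quad v(t,x)\le\theta
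\quad\Longrightarrow\quad|y(t,x)-\bar y|+|f_0(y(t,x))-\sigma_1|\le\delta .
\]
\end{lemma}

\begin{proof}
Otherwise there are $t_j\to\infty$ and $|x_j|\le(c_1-\eta)t_j$ such that $v(t_j,x_j)\to0$ while $y(t_j,x_j)$ stays away from $\bar y$. A limit $Y$ along $(t_j,x_j)$ has $Y_0(0,0)=0$, so $Y_0\equiv0$ for $t\le0$ by the strong maximum principle. By ${\rm(H_3)}$ with $\eta/2$ in place of $\eta$, each $Y_i$ with $i\ge1$ has a positive infimum on $t\le0$. Corollary \ref{cor:entire}(a) gives $Y(0,0)=\bar y$, a contradiction.
\end{proof}

\section{Estimating the rate function by geometric optics}\label{sec:3}

Let $z^\ep(t,x)=-\ep\log\big(v(t/\ep,x/\ep)/K\big)$. Then $z^\ep\ge0$ and
\begin{equation}\label{eq:zeps}
\partial_tz^\ep-\ep D_0\partial_{xx}z^\ep+D_0|\partial_xz^\ep|^2+f_0\big(y(t/\ep,x/\ep)\big)=0\quad\text{in }(0,\infty)\times\R .
\end{equation}
As in \cite{BP}, define the upper half-relaxed limit
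\[
z^*(t,x)=\limsup_{\ep\to0,\ (t',x')\to(t,x)}z^\ep(t',x').
\]
It is upper semicontinuous. Since $v$ dominates $e^{-Mt}$ times the solution of the heat equation with the same datum, and by the scaling in the definition of $z^\ep$,
\begin{equation}\label{eq:zbound}
0\le z^*(t,x)\le\frac{x^2}{4D_0t}+Mt,\qquad z^*(st,sx)=s\,z^*(t,x)\quad(s>0).
\end{equation}
Let $\sigma(t,x)$ equal $\sigma_0$ for $|x|>c_1t$, $\sigma_1$ for $|x|<c_1t$, and $-M$ for $|x|=c_1t$.

\begin{lemma}\label{lem:sub}
If $\phi$ is smooth and $z^*-\phi$ has a local maximum at a point where $z^*>0$, then $\partial_t\phi+D_0|\partial_x\phi|^2+\sigma\le0$ at that point.
\end{lemma}

\begin{proof}
Call the point $(t,x)$. We may assume that the maximum is strict. Then there are $\ep_j\to0$ and local maximum points $(t_j,x_j)\to(t,x)$ of $z^{\ep_j}-\phi$ with $z^{\ep_j}(t_j,x_j)\to z^*(t,x)>0$. Thus $v(t_j/\ep_j,x_j/\ep_j)\to0$. By Lemma \ref{lem:env}, ${\rm(H_2)}$ and the choice of $M$,
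\[
\liminf_{j\to\infty}f_0\big(y(t_j/\ep_j,x_j/\ep_j)\big)\ge\sigma(t,x).
\]
Evaluate \eqref{eq:zeps} at $(t_j,x_j)$ and let $j\to\infty$.
\end{proof}

This yields the following inequality of Hopf--Lax type, proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:segment}
Let $0<t_0<t_1$. If $\sigma\ge\sigma'$ for some constant $\sigma'$ in a neighborhood of the segment joining $(t_0,x_0)$ to $(t_1,x_1)$, then
\[
z^*(t_1,x_1)\le\max\Big\{0,\ z^*(t_0,x_0)+\frac{(x_1-x_0)^2}{4D_0(t_1-t_0)}-\sigma'(t_1-t_0)\Big\}.
\]
\end{lemma}

\begin{proposition}\label{prop:zero}
$z^*=0$ in $\{|x|<c_2t\}$.
\end{proposition}

\begin{proof}
The hypotheses are invariant under $x\mapsto-x$, so we consider $x\ge0$.

\smallskip\noindent\textbf{Step 1.} We show that $\limsup_{c\nearrow c_1}z^*(1,c)\le\mu_1$.

Let $\delta>0$ be small. Apply Lemma \ref{lem:segment} along the ray $x=(c_1+\delta)t$ between times $t_0$ and $1$, and let $t_0\to0$ using \eqref{eq:zbound}. This gives $z^*(1,c_1+\delta)\le\mu_1+O(\delta)$. Next, cross the first front along the vertical segment from $(1,c_1+\delta)$ to $(t',c_1+\delta)$, where $t'=(c_1+\delta)/(c_1-\delta)$, with $\sigma'=-M$. We get
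\[
t'z^*(1,c_1-\delta)=z^*(t',c_1+\delta)\le\mu_1+O(\delta).
\]

\smallskip\noindent\textbf{Step 2.} We show that $z^*(1,c_2)=0$ if $c_2<c_1$.

If $\lambda_2=\llin$, then $c_2^2=4D_0\sigma_1$, and it suffices to apply Lemma \ref{lem:segment} along the ray $x=c_2t$. Otherwise $\lambda_2=\lnlp<\llin$, and $\kappa:=2D_0\lambda_2<c_2$. Choose $\tau\in(0,1)$ with $c_2=\tau c_1+(1-\tau)\kappa$. For $c\in(c_2,c_1)$, the segment from $(\tau,c\tau)$ to $(1,c_2)$ lies in $\{|x|<c_1t\}$. Applying Lemma \ref{lem:segment} and letting $c\nearrow c_1$, we obtain from Step 1
\[
z^*(1,c_2)\le\max\big\{0,\ \tau\mu_1+(1-\tau)(D_0\lambda_2^2-\sigma_1)\big\}.
\]
Here $\mu_1=\lambda_2(c_1-c_2)$ by \eqref{eq:mu}, and $D_0\lambda_2^2-\sigma_1=\lambda_2(\kappa-c_2)$. So the right side is zero.

\smallskip\noindent\textbf{Step 3.} We conclude.

Let $0<x<c_2t$. For $c\in(x/t,c_1)$, the vertical segment from $(x/c,x)$ to $(t,x)$ lies in $\{|x|<c_1t\}$, so
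\[
z^*(t,x)\le\max\Big\{0,\ \frac xc\,z^*(1,c)-\sigma_1\Big(t-\frac xc\Big)\Big\}.
\]
If $c_2<c_1$, take $c=c_2$ and use Step 2. If $c_2=c_1$, then $\mu_1=0$ by \eqref{eq:order}, and we let $c\nearrow c_1$ and use Step 1. For $x=0$, use the vertical segment from $(t_0,0)$ and let $t_0\to0$.
\end{proof}

\section{Estimating $\underline c$ and $\overline c$}\label{sec:4}

\begin{proposition}\label{prop:lower}
Under ${\rm(H_1)}$--${\rm(H_3)}$, we have $\underline c\ge c_2$.
\end{proposition}

\begin{proof}
We adapt the test function argument of \cite[Section 4]{ES}. Fix $c\in(0,c_2)$ and a compact neighborhood $\mathcal K$ of $\{1\}\times[-c,c]$ in $\{|x|<c_2t\}$. By Proposition \ref{prop:zero}, $z^\ep\to0$ uniformly on $\mathcal K$.

Given $|x_0|\le c$, let $(t_\ep,x_\ep)$ maximize $z^\ep(t,x)-(t-1)^2-(x-x_0)^2$ over $\mathcal K$. Then $(t_\ep-1)^2+(x_\ep-x_0)^2\le\max_{\mathcal K}z^\ep$, so the maximum is interior for small $\ep$. By \eqref{eq:zeps},
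\[
f_0\big(y(t_\ep/\ep,x_\ep/\ep)\big)\le2|t_\ep-1|+2\ep D_0\to0,
\]
uniformly in $x_0$. Lemma \ref{lem:env} with $\delta<\sigma_1$ gives $v(t_\ep/\ep,x_\ep/\ep)>\theta$ for small $\ep$, where $\theta$ depends only on $\mathcal K$ and $\delta$. Finally $z^\ep(1,x_0)\le z^\ep(t_\ep,x_\ep)$, so $v(1/\ep,x_0/\ep)>\theta$ for all $|x_0|\le c$.
\end{proof}

\begin{proposition}\label{prop:upper}
Under the hypotheses of Theorem \ref{thm:general}{\rm(b)}, we have $\overline c\le c_2$.
\end{proposition}

\begin{proof}
If $c_2=c_1$, this follows from \eqref{eq:order} and \eqref{eq:gauss}. Otherwise fix $c\in(c_2,c_1)$, and write $\lambda=\lambda_2$ and $\xi=x-ct$. Note that
\begin{equation}\label{eq:strict}
c\lambda-D_0\lambda^2>\sigma_1 .
\end{equation}
By symmetry, it suffices to prove that $\Theta=ve^{\lambda\xi}$ is bounded on $[0,\infty)\times\R$.

\smallskip\noindent\textbf{Step 1.} We bound $\Theta$ ahead of a ray that lies behind the first front.

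By \eqref{eq:mu}, $\lambda(c_1-c)<\mu_1$. So there is $\hat c\in(c,c_1)$ with
\[
\lambda(\hat c-c)\le\hat\mu:=\frac{\hat c^2}{4D_0}-\sigma_0 .
\]
Apply \eqref{eq:gauss} with $\nu=\hat c/(2D_0)$, which exceeds $\lambda$ by \eqref{eq:order}. For $x\ge\hat ct$,
\[
v(t,x)\le C_\nu e^{-\nu(x-\hat ct)-\hat\mu t}\le C_\nu e^{-\lambda\xi}.
\]
Thus $\Theta\le C_\nu$ for $x\ge\hat ct$. Clearly $\Theta\le K$ for $x\le ct$.

\smallskip\noindent\textbf{Step 2.} Supposing that $\Theta$ is unbounded, we construct an entire solution.

By Step 1, there are $t_j\to\infty$ and $x_j\in(ct_j,\hat ct_j)$ such that $\Theta(t_j,x_j)$ is the maximum of $\Theta$ over $[0,t_j]\times\R$. At these points $\partial_t\Theta\ge0$, $\partial_x\Theta=0$ and $\partial_{xx}\Theta\le0$, so
\[
f_0(y)=\frac{\partial_tv-D_0\partial_{xx}v}{v}\ge c\lambda-D_0\lambda^2 .
\]
By \eqref{eq:strict} and Lemma \ref{lem:env}, $\liminf_jv(t_j,x_j)>0$. The maximality of $\Theta(t_j,x_j)$ also gives $v(t_j+t,x_j+x)\le Ke^{-\lambda\xi}$ for $-t_j\le t\le0$. Hence a limit $Y$ along $(t_j,x_j)$ satisfies
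\begin{equation}\label{eq:Y}
Y_0(0,0)>0,\qquad Y_0\le K\min\{1,e^{-\lambda\xi}\}\ \text{ for }t\le0,\qquad\inf Y_i>0\ \ (1\le i\le n).
\end{equation}
The last property follows from ${\rm(H_3')}$, because $\hat c<c_1$. Under (i), \eqref{eq:Y} contradicts Lemma \ref{lem:liouville}, and the proof is finished.

\smallskip\noindent\textbf{Step 3.} We reach a contradiction under (ii).

Choose $\delta>0$ with $\gamma:=c\lambda-D_0\lambda^2-\sigma_1-\delta>0$. By Lemma \ref{lem:env} and \eqref{eq:Y}, there is $R>0$ such that $f_0(Y)\le\sigma_1+\delta$ for $t\le0$ and $\xi\ge R$. Let $\Lambda=c/(2D_0)$. Then $c\Lambda-D_0\Lambda^2\ge c\lambda-D_0\lambda^2$, so for each $S>0$ the function
\[
Ke^{\Lambda(R-\xi)}+Ke^{-\lambda\xi-\gamma(t+S)}
\]
is a supersolution of $\partial_tV=D_0\partial_{xx}V+(\sigma_1+\delta)V$. It dominates $Y_0$ on $\xi=R$ and at $t=-S$, hence in $\{\xi\ge R,\ -S\le t\le0\}$. Letting $S\to\infty$ gives
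\[
Y_0\le Ke^{\Lambda(R-\xi)}\quad\text{for }t\le0,
\]
the inequality being trivial for $\xi\le R$.

By (ii), $f_0(Y)\le c_2^2/(4D_0)$ everywhere. Let $\gamma'=(c^2-c_2^2)/(4D_0)>0$. Then $Ke^{\Lambda(R-\xi)-\gamma'(t+S)}$ solves $\partial_tV=D_0\partial_{xx}V+\frac{c_2^2}{4D_0}V$, and so it dominates $Y_0$ for $-S\le t\le0$. Letting $S\to\infty$ gives $Y_0(0,0)=0$, which contradicts \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The bounds on the speeds are Propositions \ref{prop:lower} and \ref{prop:upper}. The convergence to $\bar y$ then follows from Lemma \ref{lem:env}.
\end{proof}

We return to \eqref{eq:sys}. Part (c) of Theorem \ref{thm:main} needs a lower bound that is uniform in the parameters.

\begin{lemma}\label{lem:uniform}
For each compact set $\mathcal P$ of admissible parameters there is $\theta_{\mathcal P}>0$ with the following property. Let $(u,v,w)$ be an entire solution of \eqref{eq:sys}, with parameters in $\mathcal P$, such that $0\le u,v\le a-1$, $\beta\le w\le1$ and $\inf(u+v)>0$. Then $u+v\ge\theta_{\mathcal P}$.
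\end{lemma}

\begin{proof}
Otherwise there are such solutions $(u_j,v_j,w_j)$, with convergent parameters, for which $m_j=\inf(u_j+v_j)\to0$. After a translation, $(u_j+v_j)(0,0)\le2m_j$. By parabolic estimates and the strong maximum principle, $u_j,v_j\to0$ locally uniformly for $t\le0$. Any limit of $w_j$ solves the logistic equation for $t\le0$ and has a positive infimum, so it equals $1$ by comparison with the logistic ODE.

Consequently there is $\sigma>0$ such that, for any $T>1$ and $R>0$, the growth rates of both $u_j$ and $v_j$ exceed $2\sigma$ on $[-T,0]\times[-R,R]$ for large $j$. Fix $R$ so that $\max\{d_1,d_2\}\pi^2/(4R^2)\le\sigma$ on $\mathcal P$, and let
\[
I_j(t)=\int_{-R}^R(u_j+v_j)(t,x)\cos\frac{\pi x}{2R}\,dx .
\]
Integration by parts gives $I_j'\ge\sigma I_j$ on $[-T,0]$. So $I_j(-1)\ge\frac{4R}{\pi}e^{\sigma(T-1)}m_j$ for large $j$. The growth rates are bounded uniformly on $\mathcal P$, so comparison with the heat equation gives $(u_j+v_j)(0,0)\ge\kappa I_j(-1)$, with $\kappa>0$ independent of $j$ and $T$. For large $T$ this contradicts $(u_j+v_j)(0,0)\le2m_j$.
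\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $y=(v,u,w)$, $(D_0,D_1,D_2)=(d_2,d_1,d_3)$, $\bar y=(0,p,q)$ and $c_1=c_u$. With the weights $\alpha=\big(\frac1{r_2},\frac1{r_1},\frac a{br_3}\big)$, the predation terms cancel and
\[
Q(\zeta)=\zeta_0^2+(h+k)\zeta_0\zeta_1+\zeta_1^2+\frac ab\,\zeta_2^2 .
\]
Since $h+k<2$, ${\rm(H_1)}$ holds. Theorem \ref{thm:DGGS} gives ${\rm(H_2)}$ and ${\rm(H_3')}$.

(a) By Theorem \ref{thm:general}(a), $\underline c\ge c_2$. Hence, if $t_j\to\infty$ and $|x_j|\le(c_2-\eta)t_j$, all three components of a limit along $(t_j,x_j)$ have a positive infimum. By Corollary \ref{cor:entire}(b), this limit is the coexistence state.

(b) The form $Q_{\lambda_2,c}$ is positive definite if and only if
\[
\frac{(d_1\lambda_2-c)_+^2}{4d_1r_1p}<1-\frac{(h+k)^2}{4}\qquad\text{and}\qquad\frac{(d_3\lambda_2-c)_+^2}{4d_3r_3q}<1 .
\]
Under (D) this holds for all $c>c_2$, so Theorem \ref{thm:general}(b) applies with (i).

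(c) If $t_j\to\infty$ and $|x_j|\le(c_u-\eta)t_j$, then Lemma \ref{lem:uniform} applies to every limit along $(t_j,x_j)$. Since $f_0(y)\le\sigma_0-r_2h(u+v)$, it follows that
\[
\limsup_{t\to\infty}\sup_{|x|\le(c_u-\eta)t}f_0(y)\le\sigma_0-r_2h\theta_{\mathcal P}.
\]
The quantity $c_2^2/(4d_2)-\sigma_0+r_2h\theta_{\mathcal P}$ is continuous on the compact set $\mathcal P\cap\{c_u\ge c_v\}$. By \eqref{eq:order}, it is positive where $c_u=c_v$. It is therefore positive when $c_u-c_v\le\delta$, for some $\delta>0$, and Theorem \ref{thm:general}(b) applies with (ii).
\end{proof}

\section{The case $c_u=c_v$}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Make the same choices as in the proof of Theorem \ref{thm:main}. Now ${\rm(H_2)}$ and ${\rm(H_3)}$ follow from Theorem \ref{thm:DGGS}(i), (ii) and the bounds $\beta\le w\le1$. Since $\mu_1=0$, \eqref{eq:order} gives $c_2=c_u$. By Theorem \ref{thm:general}(a), $v$ has a positive lower bound in $|x|\le(c_u-\eta)t$ for large $t$.

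The same argument applies with $u$ as the invader, $(v,w)$ as the residents, $\sigma_0=r_1(a-1)$ and $\sigma_1=r_1(1-k)p$. So $u$ has such a lower bound too. Corollary \ref{cor:entire}(b) gives the convergence to $(u^*,v^*,w^*)$, and Theorem \ref{thm:DGGS}(i) shows that neither predator spreads faster than $c_u$.
\end{proof}

\section{The case of large $d_1$}\label{sec:6}

When $d_1$ is large, the depletion of $u$ behind the second front extends far ahead of that front, and this speeds up $v$. Holzer and Scheel \cite{HS12} identified this mechanism for traveling waves of two competitors.

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Put $\omega=a-1$. Since $\beta\le w\le1$,
\begin{equation}\label{eq:comp}
\begin{cases}
\partial_tu\le d_1\partial_{xx}u+r_1u(\omega-u-kv),\\
\partial_tv\ge d_2\partial_{xx}v+r_2v(\omega-2ab\omega-hu-v).
\end{cases}
\end{equation}
These are differential inequalities for a two-species competition system, which has a comparison principle. We construct a traveling pair $(U,V)$ that satisfies the reverse inequalities.

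\smallskip\noindent\textbf{Step 1.} We fix the constants, which depend only on $a,h,k$.

Choose $\delta>0$ so small that, with $\gamma=(1-h)\omega+h\delta/2$,
\begin{equation}\label{eq:delta}
\frac{(1-k)\omega}{1-hk}<\omega-7\delta,\qquad\gamma<\frac{(1-h)\omega}{1-hk},\qquad12\delta(\omega+\delta)\le(\omega-7\delta)\Big(\frac{k\gamma}2-7\delta\Big).
\end{equation}
The two fractions with denominator $1-hk$ are the limits of $u^*$ and $v^*$ as $b\to0$. Choose $b_0\in(0,1/(2\omega))$ so that, for $b<b_0$,
\[
u^*<\omega-7\delta,\qquad v^*>\gamma,\qquad2ab\omega\le h\delta/2 .
\]
Choose $\delta_0>0$ so that $c_0:=2(1+\delta_0)\sqrt{(1-h)\omega}<2\sqrt\gamma$. By the standard phase plane analysis \cite{AW}, there is a decreasing solution of
\[
V_0''+c_0V_0'+V_0(\gamma-V_0)=0\ \text{ in }(-\infty,0),\qquad V_0(-\infty)=\gamma,\quad V_0(0)=0 .
\]
Extend it by zero, and fix $L_0>0$ with $V_0(-L_0)=\gamma/2$. Set
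\[
c=c_0\sqrt{d_2r_2},\quad V(\xi)=V_0\big(\xi\sqrt{r_2/d_2}\big),\quad L=L_0\sqrt{d_2/r_2},\quad\nu=\sqrt{2r_1(\omega+\delta)/d_1}.
\]
Then $\nu L$ is a fixed multiple of $\sqrt{r_1d_2/(r_2d_1)}$, and $c\nu/r_1$ is a fixed multiple of $\sqrt{r_2d_2/(r_1d_1)}$. So we can choose $C_0\ge4$ such that the hypothesis of the theorem implies
\begin{equation}\label{eq:nu}
\nu L\le\log2,\qquad c\nu\le r_1(\omega+\delta).
\end{equation}
Since $C_0\ge4$, we have $c_u\ge2c_v$. Hence $c_2=\clin$, and $c\ge(1+\delta_0)c_2$ because $p\le\omega$.

\smallskip\noindent\textbf{Step 2.} We define $U$ and check the differential inequalities.

Let $U=\omega+\delta-\varphi$, where $\varphi$ is the $C^1$ function
\[
\varphi(\xi)=\begin{cases}4\delta e^{-\nu(\xi+L)},&\xi\ge-L,\\ 8\delta-4\delta e^{\nu(\xi+L)},&\xi\le-L.\end{cases}
\]
Then $\omega-7\delta<U<\omega+\delta$. For $\xi\le0$, \eqref{eq:nu} gives $U\le\omega-\delta$, and so $\omega-2ab\omega-hU\ge\gamma$. Hence
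\[
-cV'\le d_2V''+r_2V(\omega-2ab\omega-hU-V)
\]
in the weak sense on $\R$, the corner of $V$ at $0$ being convex.

The required inequality $-cU'\ge d_1U''+r_1U(\omega-U-kV)$ reads
\[
d_1\varphi''+c\varphi'\ge r_1U(\varphi-\delta-kV).
\]
For $\xi>-L$, the left side is $(d_1\nu^2-c\nu)\varphi\ge r_1(\omega+\delta)\varphi$, which suffices. For $\xi<-L$, the left side is at least $-12\delta r_1(\omega+\delta)$, and the right side is at most $-r_1(\omega-7\delta)(k\gamma/2-7\delta)$. So the inequality holds by \eqref{eq:delta}.

\smallskip\noindent\textbf{Step 3.} We compare on the half-line $x\ge0$.

By Theorem \ref{thm:main}(a), there is $t_0$ such that $u\le\omega-7\delta$ and $v\ge\gamma$ for $t\ge t_0$ and $0\le x\le c_2t/2$. Increase $t_0$ so that $\varphi(c_2t_0/4)\le\delta$, and put $\xi=x-c(t-t_0)-c_2t_0/4$. The inequalities $u\le U(\xi)$ and $v\ge V(\xi)$ then hold on $x=0$ for $t\ge t_0$, and at $t=t_0$ for $0\le x\le c_2t_0/2$. They also hold at $t=t_0$ for $x\ge c_2t_0/2$, where $U\ge\omega$ and $V=0$.

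By \eqref{eq:comp}, Step 2 and the comparison principle, $v\ge V(\xi)$ for all $t\ge t_0$ and $x\ge0$. The same argument applies on $x\le0$. Thus $\underline c\ge c\ge(1+\delta_0)c_2$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:liouville}}\label{app:A}

Write $\xi=x-ct$ and $\zeta=Y-\bar y$. Then $f_0(Y)=\sigma_1-(A\zeta)_0$, and $f_i(Y)=-(A\zeta)_i$ for $i\ge1$. By parabolic estimates, $\partial_tY$, $\partial_xY$ and $\partial_{xx}Y$ are bounded.

\smallskip\noindent\textbf{Step 1.} We choose the weight.

Fix $\lambda'\in(0,\lambda)$ so close to $\lambda$ that $\gamma:=c\lambda'-D_0(\lambda')^2-\sigma_1>0$. Since $Q_{\lambda',c}\ge Q_{\lambda,c}$, there is $\kappa>0$ with $Q_{\lambda',c}(\zeta)\ge\kappa|\zeta|^2$.

No decay of $\zeta_i$ is assumed for $i\ge1$, so the weight has to be truncated. For $\delta\in(0,\lambda')$ and $R>0$, let $\ell$ be smooth and nonincreasing, with $\ell=\lambda'$ on $(-\infty,R]$ and $\ell=-\delta$ on $[R+1,\infty)$. Put $\psi(\xi)=\exp\int_0^\xi\ell$. Then
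\[
\psi'=\ell\psi,\qquad\psi''\le\ell^2\psi,\qquad\psi\le e^{\lambda'\xi},\qquad\psi=e^{\lambda'\xi}\ \text{ for }\xi\le R .
\]
The function $\psi$ and its derivatives decay exponentially at both ends, which justifies the integrations by parts below. All integrals are over $x\in\R$, and the constants $C_1,C_2,\dots$ do not depend on $\delta$ or $R$.

\smallskip\noindent\textbf{Step 2.} We estimate the entropy of the residents.

For $i\ge1$ let $E_i=\zeta_i-\bar y_i\log(Y_i/\bar y_i)$ and $P_i=\partial_xY_i/Y_i$. Since $Y_i$ ranges in a compact subset of $(0,\infty)$,
\begin{equation}\label{eq:E}
0\le E_i\le C_1\zeta_i^2,
\end{equation}
and $E_i=0$ only where $\zeta_i=0$. A direct computation gives
\[
\partial_xE_i=\zeta_iP_i,\qquad\partial_tE_i=D_i\partial_{xx}E_i-D_i\bar y_iP_i^2-\zeta_i(A\zeta)_i .
\]
Let $\vartheta_i=\big(1-c/(D_i\lambda')\big)_+$. We integrate a fraction $1-\vartheta_i$ of the diffusion term by parts twice, and the rest once:
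\begin{align*}
\frac{d}{dt}\int E_i\psi\le{}&\int\big[(1-\vartheta_i)D_i\ell^2-c\ell\big]E_i\psi\\
&-D_i\int\big[\vartheta_i\ell\zeta_iP_i+\bar y_iP_i^2\big]\psi-\int\zeta_i(A\zeta)_i\psi .
\end{align*}
Since $(1-\vartheta_i)D_i\lambda'\le c$, the first bracket is nonpositive where $\ell\ge0$. Elsewhere it is at most $(D_i\lambda'+c)\delta$. Completing the square in $P_i$ and using $|\ell|\le\lambda'$, we have
\[
-D_i\big[\vartheta_i\ell\zeta_iP_i+\bar y_iP_i^2\big]\le\frac{D_i\vartheta_i^2\ell^2}{4\bar y_i}\zeta_i^2\le\frac{(D_i\lambda'-c)_+^2}{4D_i\bar y_i}\zeta_i^2 .
\]
Together with \eqref{eq:E}, this gives
\begin{equation}\label{eq:res}
\frac{d}{dt}\int E_i\psi\le\int\Big[C_2\delta\,\zeta_i^2+\frac{(D_i\lambda'-c)_+^2}{4D_i\bar y_i}\zeta_i^2-\zeta_i(A\zeta)_i\Big]\psi .
\end{equation}

\smallskip\noindent\textbf{Step 3.} We estimate the mass of the invader.

Since $Y_0=\zeta_0$,
\[
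\frac{d}{dt}\int Y_0\psi\le\int\big[D_0\ell^2-c\ell+\sigma_1\big]Y_0\psi-\int\zeta_0(A\zeta)_0\psi .
\]
The bracket equals $-\gamma$ for $\xi\le R$. For $\xi>R$ it is bounded, and $Y_0\psi\le Ce^{-(\lambda-\lambda')\xi}$. Hence
\begin{equation}\label{eq:inv}
\frac{d}{dt}\int Y_0\psi\le-\gamma\int Y_0\psi-\int\zeta_0(A\zeta)_0\psi+C_3e^{-(\lambda-\lambda')R}.
\end{equation}

\smallskip\noindent\textbf{Step 4.} We conclude.

Let $\mathcal E(t)=\int\big(\alpha_0Y_0+\sum_{i\ge1}\alpha_iE_i\big)\psi$. Adding \eqref{eq:res} and \eqref{eq:inv} with the weights $\alpha_i$, we obtain
\[
\mathcal E'\le-\gamma\alpha_0\int Y_0\psi-\int\big[Q_{\lambda',c}(\zeta)-C_4\delta|\zeta|^2\big]\psi+C_4e^{-(\lambda-\lambda')R}.
\]
Fix $\delta$ with $C_4\delta\le\kappa/2$. By \eqref{eq:E}, there is $\gamma_1>0$, independent of $R$, such that
\[
\mathcal E'\le-\gamma_1\mathcal E+C_4e^{-(\lambda-\lambda')R}\quad\text{for }t\le0 .
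\]
For fixed $R$, $\mathcal E$ is bounded on $(-\infty,0]$ because $\psi$ is integrable. Integrating from $-\infty$ therefore gives, for all $t\le0$,
\[
\int_{\{\xi\le R\}}\Big(\alpha_0Y_0+\sum_{i\ge1}\alpha_iE_i\Big)e^{\lambda'\xi}\le\mathcal E(t)\le\frac{C_4}{\gamma_1}e^{-(\lambda-\lambda')R}.
\]
Letting $R\to\infty$, we get $Y_0\equiv0$ and $E_i\equiv0$, that is, $Y\equiv\bar y$. \qed

\section{Proof of Lemma \ref{lem:segment}}\label{app:B}

Let $\kappa=(x_1-x_0)/(t_1-t_0)$, $m=\kappa^2/(4D_0)-\sigma'$ and $s=x-x_0-\kappa(t-t_0)$. For $t_2>t_1$ close to $t_1$ and small $\rho>0$, we have $\sigma\ge\sigma'$ in the tube $\mathcal T=\{t_0\le t<t_2,\ |s|<\rho\}$. Put $Z_\rho=\sup_{|x-x_0|<\rho}z^*(t_0,x)$.

Given $\delta>0$, there is a smooth function $\ell>0$ on $[t_0,t_2)$ such that
\[
\ell'>m,\qquad\ell(t_0)>Z_\rho,\qquad\ell(t_2^-)=\infty,\qquad\ell(t_1)\le\max\{0,Z_\rho+m(t_1-t_0)\}+\delta .
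\]
To construct it, smooth the function $\max\{\delta',Z_\rho+2\delta'+(m+\delta')(t-t_0)\}$ for small $\delta'>0$, and add a nondecreasing function that vanishes on $[t_0,t_1]$ and blows up at $t_2$.

Let $B(s)=s^2/(\rho^2-s^2)$ and $\phi=\ell(t)+B(s)$. In $\mathcal T$,
\[
\partial_t\phi+D_0|\partial_x\phi|^2+\sigma\ge\ell'-\kappa B'+D_0(B')^2+\sigma'\ge\ell'-m>0 .
\]
If $z^*-\phi$ were positive somewhere in $\mathcal T$, it would attain a positive maximum at an interior point, where $z^*>\phi>0$. This contradicts Lemma \ref{lem:sub}. Hence $z^*(t_1,x_1)\le\ell(t_1)$. Let $\delta\to0$ and then $\rho\to0$. By upper semicontinuity $Z_\rho\to z^*(t_0,x_0)$, and the lemma follows. \qed

\end{document}
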